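\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title[Optimal renormings of spaces containing $\ell_1(\kappa)$]{Optimal constants in the renorming characterization of Banach spaces containing $\ell_1(\kappa)$}
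\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Ciaci, J.~Langemets and A.~Lissitsin proved that the Banach spaces containing $\ell_1(\kappa^+)$ are those which can be renormed to fail the ball-covering property $\alpha$-BCP$_\kappa$, where $-1<\alpha<0$. A.~Avil\'es, G.~Mart\'inez-Cervantes and A.~Rueda Zoca reached $\alpha=-1$ and all uncountable cardinals. We determine exactly how much the norm has to be changed. For infinite cardinals $\kappa<\lambda$ and $-1\leq\alpha<0$, every space containing $\ell_1(\lambda)$ has a $D$-equivalent norm failing the $\alpha$-BCP$_\kappa$ if and only if $D>2-\alpha$ when $\lambda\leq2^\kappa$, and if and only if $D>1-\alpha$ when $\lambda>2^\kappa$. Hence the optimal constant in the renorming characterization of $\ell_1(\lambda)$ is $2$ for strong limit cardinals and $3$ for all others. We also show that every space containing $\ell_1$ has a $2$-equivalent octahedral norm and a $3$-equivalent norm with an $L$-orthogonal element in the bidual, and that both constants are optimal.
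\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Whether a Banach space contains $\ell_1$ is an isomorphic question, but the answer can be read from the shape of a suitable equivalent unit ball. This paper determines how far such a ball has to be from the original one.

A Banach space $X$ is \emph{octahedral} if, given a finite-dimensional subspace $E\subset X$ and $\e>0$, one can find $u\in S_X$ with $\|x+tu\|\geq(1-\e)(\|x\|+|t|)$ for all $x\in E$ and $t\in\R$. We call $u\in X^{**}$ an \emph{$L$-orthogonal element} if $\|x+u\|=\|x\|+1$ for all $x\in X$. The basic result is due to G.~Godefroy.

\begin{theorem}[see {\cite[Theorem~II.4]{G}}]\label{thm: G}
For a Banach space $X$, containing $\ell_1$ isomorphically is equivalent to having an equivalent octahedral norm, and also to having an equivalent norm with an $L$-orthogonal element.
\end{theorem}

The transfinite version uses the ball-covering property of L.~Cheng \cite{C}, in the quantitative form of A.~J.~Guirao, A.~Lissitsin and V.~Montesinos \cite{GLM}. Let $\kappa$ be an infinite cardinal and $\alpha\in[-1,1)$. Following S.~Ciaci, J.~Langemets and A.~Lissitsin \cite{CLL}, we say that $X$ has the \emph{$\alpha$-BCP$_\kappa$} if $S_X$ is covered by at most $\kappa$ open balls of the form $B(x,\|x\|-\alpha)$.

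\begin{theorem}[see {\cite[Theorem~3.1]{CLL}}]\label{thm: CLL}
Let $\kappa$ be an infinite cardinal and $\alpha\in(-1,0)$. The Banach spaces having an equivalent norm which fails the $\alpha$-BCP$_\kappa$ are exactly those containing $\ell_1(\kappa^+)$ isomorphically. One norm can be chosen for all such $\alpha$.
\end{theorem}

The strongest form of this theorem known to us was obtained by A.~Avil\'es, G.~Mart\'inez-Cervantes and A.~Rueda Zoca. The property appearing in it is now also called rigid octahedrality (see \cite{ALMR}).

\begin{theorem}[see {\cite[Theorem~1.3]{AMR}}]\label{thm: AMR}
Let $\lambda$ be an uncountable cardinal. A Banach space contains $\ell_1(\lambda)$ isomorphically if and only if it has an equivalent norm failing the $(-1)$-BCP$_\kappa$ for all infinite $\kappa<\lambda$.
\end{theorem}

Say that a norm $N$ on $X$ is \emph{$D$-equivalent} if
\[
\|x\|\leq N(x)\leq D\|x\|\quad\text{for all }x\in X.
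\]
The infimum of the $D$ for which some $D$-equivalent norm has a given property is the Banach--Mazur distance from $X$ to the spaces with that property. The norms in \cite{CLL} and \cite{AMR} follow V.~Kadets, V.~Shepelska and D.~Werner \cite[Section~4]{KSW}. One first makes a subspace $Y$ isometric to $\ell_1(\lambda)$ and then takes $p+\dist(\cdot,Y)$ for a suitable seminorm $p$. The estimates in those papers give the constant $6$ for the second step, and doubling the distance term lowers it to $3$. Our main result decides when one can do better.

\begin{theorem*}
Let $\kappa<\lambda$ be infinite cardinals, $\alpha\in[-1,0)$ and $D\geq1$. Then the following are equivalent:
\begin{itemize}
\item[$(i)$] Every Banach space containing an isomorphic copy of $\ell_1(\lambda)$ has a $D$-equivalent norm failing the $\alpha$-BCP$_\kappa$.
\item[$(ii)$] Either $\lambda\leq2^\kappa$ and $D>2-\alpha$, or $\lambda>2^\kappa$ and $D>1-\alpha$.
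\end{itemize}
\end{theorem*}

We also find the optimal constants for $\alpha\in[0,1)$ and in the countable case. For each of the three theorems above, the table gives the exact set of constants which work for every space.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c}
Renorming & Constants\\ \hline
Theorem~\ref{thm: G}, octahedral norm & $D\geq2$\\
Theorem~\ref{thm: G}, $L$-orthogonal element & $D\geq3$\\
Theorem~\ref{thm: CLL}, fixed $\alpha$ & $D>2-\alpha$\\
Theorem~\ref{thm: AMR}, $\lambda$ a strong limit cardinal & $D>2$\\
Theorem~\ref{thm: AMR}, any other $\lambda$ & $D>3$
\end{tabular}
\end{center}

We borrow from \cite{KSW} the idea of choosing a minimal seminorm by Zorn's lemma. Here we minimize the whole norm, subject to a family of lower estimates. This turns inequalities with a constant $D$ into isometric properties of a $D$-equivalent norm, without loss. The drop from $3$ to $2$ comes from using differences of basis vectors on which prescribed functionals vanish. For $\kappa$ functionals, the pigeonhole principle supplies such differences once $\lambda>2^\kappa$.

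Section~\ref{sec: prelim} contains the choice of the copy of $\ell_1(\lambda)$ and the minimization principle. The main result is proved in Section~\ref{sec: main} (see Theorem~\ref{thm: main}), and Section~\ref{sec: countable} treats the countable case (see Theorem~\ref{thm: countable}). In Section~\ref{sec: individual} we give a formula for the optimal constant of each individual space of the least possible density. Section~\ref{sec: questions} records what remains open.

All Banach spaces are real. We write $B_X$, $S_X$ and $\dens(X)$ for the closed unit ball, the unit sphere and the density character of $X$. A norm $N$ on $X$ induces norms $N^*$ and $N^{**}$ on $X^*$ and $X^{**}$. We put $\cc=2^\omega$. An infinite cardinal $\lambda$ is a \emph{strong limit} if $2^\kappa<\lambda$ for all $\kappa<\lambda$.

\section{Preliminaries}\label{sec: prelim}

We will use the following reformulations.

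\begin{remark}\label{rem: witnesses}
Let $N$ be an equivalent norm on $X$.
\begin{itemize}
\item[$(a)$] By definition, $N$ fails the $\alpha$-BCP$_\kappa$ if for every $A\subset X$ with $|A|\leq\kappa$ there is $u$ with $N(u)=1$ and $N(x-u)\geq N(x)-\alpha$ for $x\in A$. Equivalently (see \cite[Proposition~2.2]{CLL}), for every subspace $E$ with $\dens(E)\leq\kappa$ there is $u$ with $N(u)=1$ and
\[
N(x+tu)\geq N(x)-\alpha|t|\quad\text{for all }x\in E,\ t\in\R.
\]
We call $u$ a \emph{witness} for $E$.
\item[$(b)$] Suppose that for every finite $A\subset X$ and $\e>0$ there is $w$ with $N(w)\leq1$ and $N(x+w)\geq N(x)+1-\e$ for $x\in A$. Then $N$ is octahedral. Indeed, $N(w)\geq1-\e$, so we may normalize $w$ and apply \cite[Proposition~2.2]{HLP}.
\end{itemize}
\end{remark}

Given a linearly independent family $(e_\gamma)_{\gamma\in\Gamma}$ in $B_X$, we denote its linear span by $Y$, and put $Y(F):=\spn\{e_\gamma:\gamma\in F\}$ for $F\subset\Gamma$. For $y=\sum y_\gamma e_\gamma\in Y$ we write
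\[
|y|_1:=\sum_\gamma|y_\gamma|,\qquad P_Fy:=\sum_{\gamma\in F}y_\gamma e_\gamma,\qquad Q_Fy:=y-P_Fy.
\]
Note that $\|y\|\leq|y|_1$.

\begin{definition}
Such a family satisfies the \emph{tail estimate with constant $C\geq1$} if for every $x\in X$ and $\e>0$ there is a finite set $F\subset\Gamma$ with
\[
|Q_Fy|_1\leq(C+\e)\|x+y\|+\e\quad\text{for all }y\in Y.
\]
\end{definition}

The first step in the next proof is the distortion argument of R.~C.~James \cite{J}.

\begin{lemma}\label{lem: tail}
Let $\lambda$ be an infinite cardinal and let $X$ contain $\ell_1(\lambda)$ isomorphically.
\begin{itemize}
\item[$(a)$] For every $C>1$ there is a family $(e_\gamma)_{\gamma<\lambda}$ in $B_X$ with $|y|_1\leq C\|y\|$ on $Y$. Every such family satisfies the tail estimate with constant $C$.
\item[$(b)$] Some sequence $(e_n)_{n<\omega}$ in $B_X$ satisfies the tail estimate with constant $1$.
\end{itemize}
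\end{lemma}

\begin{proof}
$(a)$. Let $J\colon\ell_1(\lambda)\to X$ be an isomorphic embedding. For $A\subset\lambda$ with $|A|<\lambda$, let $m(A)$ be the infimum of $\|Jv\|$ over the finitely supported unit vectors $v$ vanishing on $A$. Put $m:=\sup_Am(A)\in(0,\infty)$ and fix $A$ with $m(A)>m/\sqrt C$. Choose recursively unit vectors $v_\gamma$, $\gamma<\lambda$, with disjoint finite supports outside $A$ and with $\|Jv_\gamma\|<m\sqrt C$. This is possible because fewer than $\lambda$ coordinates are excluded at each step. The vectors $e_\gamma:=Jv_\gamma/\|Jv_\gamma\|$ satisfy $|y|_1\leq C\|y\|$ on $Y$.

Now fix $x\in X$ and $\e>0$. For a finitely supported $s\colon\lambda\to[-1,1]$, the set
\[
H(s):=\{h\in CB_{X^*}:h(e_\gamma)=s_\gamma\text{ for all }\gamma\}
\]
is weak$^*$ compact, and it is nonempty by the Hahn--Banach theorem. Put $\varphi(s):=\max\{h(x):h\in H(s)\}$, so that $|\varphi|\leq C\|x\|$. Let $s,s'$ have disjoint supports, $h\in H(s+s')$ and $h'\in H(s-s')$. Then $(h+h')/2\in H(s)$ and $(h-h')/2\in H(s')$. Therefore
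\[
\varphi(s+s')\leq\varphi(s)+\varphi(s').
\]
Choose $s'$ with $\varphi(s')<\inf\varphi+\e$ and let $F$ be its support. Then $\varphi(s)>-\e$ whenever $s$ vanishes on $F$. Taking for $s$ the signs of the coefficients of $Q_Fy$, we obtain
\begin{equation}\label{eq: tail}
|Q_Fy|_1\leq C\|x+y\|+\e\quad\text{for all }y\in Y.
\end{equation}

$(b)$. We may assume that $\lambda=\omega$. Take $C_n\downarrow1$ with $C_n>1$, and increasing finite sets $A_n$ with $m(A_n)>m/\sqrt{C_n}$. In the construction above choose $v_n$ vanishing on $A_n$, with $\|Jv_n\|<m\sqrt{C_n}$. Then $|y|_1\leq C_k\|y\|$ on $Y_k:=\spn\{e_n:n\geq k\}$ for every $k\geq0$.

Fix $x\in X$, $k<\omega$ and $\eta>0$, and let $E:=\spn\{x,e_0,\dots,e_{k-1}\}$. Apply \eqref{eq: tail} to $(e_n)_{n\geq k}$ and to the points of a fine finite net of $S_E$. By homogeneity we get a finite set $F\supset\{0,\dots,k-1\}$ with
\[
|Q_Fy|_1\leq C_k\|v+y\|+\eta\|v\|\quad\text{for all }v\in E,\ y\in Y_k.
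\]
For arbitrary $y\in Y$, the vector $v:=x+\sum_{n<k}y_ne_n$ satisfies
\[
\|v\|\leq\|x\|+C_0\|y\|\leq(1+C_0)\|x\|+C_0\|x+y\|.
\]
Hence $|Q_Fy|_1\leq(C_k+\eta C_0)\|x+y\|+\eta(1+C_0)\|x\|$. It remains to take $k$ large and $\eta$ small.
\end{proof}

We turn to the minimization principle. Let $q$ be a seminorm on $X$ and let $W\subset X$ be a set divided into disjoint classes. A \emph{combination} is a finite, possibly empty, sum $\sum t_kw_k$ in which the $w_k\in W$ come from different classes. Let $x\in X$, $c\in\R$, and let $g$ be a real function on a subset of $W$. The triple $(x,c,g)$ is \emph{admissible} if
\[
q\Bigl(x+\sum t_kw_k\Bigr)\geq c+\sum|t_k|g(w_k)
\]
for every combination of elements of the domain of $g$.

\begin{proposition}\label{prop: minimal}
For every nonempty set $\mathcal A$ of admissible triples there is a seminorm $N\leq q$ with the following properties.
\begin{itemize}
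\item[$(a)$] $N(x)\geq c$ for all $(x,c,g)\in\mathcal A$.
\item[$(b)$] For every $x\in X$ and $\e>0$ there are $(x_0,c,g)\in\mathcal A$ and finitely many classes such that
\[
N\Bigl(x+\sum t_kw_k\Bigr)\geq N(x)+\sum|t_k|g(w_k)-\e
\]
for every combination from the domain of $g$ which avoids these classes.
\end{itemize}
\end{proposition}

\begin{proof}
Let $G\subset X\times\R$ consist of all pairs
\[
\Bigl(sx_0+\sum t_kw_k,\ |s|c+\sum|t_k|g(w_k)\Bigr),
\]
where $s\neq0$, $(x_0,c,g)\in\mathcal A$, and the combination comes from the domain of $g$. If $(v,b)\in G$, then $q(v)\geq b$, and $(tv,|t|b)\in G$ for all $t\neq0$.

Let $\mathcal P$ be the set of seminorms $p\leq q$ with $p(v)\geq b$ for all $(v,b)\in G$. The pointwise infimum of a nonempty chain in $\mathcal P$ belongs to $\mathcal P$. By Zorn's lemma, $\mathcal P$ has a minimal element $N$. It satisfies $(a)$.

We claim that, for every $x\in X$,
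\begin{equation}\label{eq: tight}
N(x)=\sup\{b-N(v-x):(v,b)\in G\}.
\end{equation}
Denote the supremum by $m$. Since $b\leq N(v)$, we have $m\leq N(x)$. Put $m^+:=\max\{m,0\}$ and consider the seminorm
\[
N'(z):=\inf_{t\in\R}\bigl(N(z-tx)+m^+|t|\bigr)\leq N(z).
\]
For $(v,b)\in G$ and $t\neq0$, the definition of $m$ applied to $(v/t,b/|t|)$ gives $b\leq N(v-tx)+m^+|t|$. This also holds for $t=0$. Thus $N'\in\mathcal P$, so $N'=N$ and $N(x)\leq m^+$. If $N(x)>0$, the claim follows. If $N(x)=0$, we get $m\geq0$ by letting $t\to0$ in a pair $(tv,|t|b)$.

Now choose $(v,b)\in G$ with $b-N(v-x)>N(x)-\e$. This pair comes from some $(x_0,c,g)\in\mathcal A$ and uses finitely many classes. If $y=\sum t_kw_k$ is a combination from the domain of $g$ avoiding these classes, then $(v+y,b+\sum|t_k|g(w_k))\in G$. Consequently,
\[
N(x+y)\geq N(v+y)-N(v-x)\geq N(x)+\sum|t_k|g(w_k)-\e.\qedhere
\]
\end{proof}

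\section{Optimal renormings of Banach spaces containing $\ell_1(\lambda)$}\label{sec: main}

The theorem announced in the introduction is the case $\alpha<0$ of the following one.

\begin{theorem}\label{thm: main}
Let $\kappa<\lambda$ be infinite cardinals and $\alpha\in[-1,1)$. Put
\[
D_0:=\begin{cases}
2-\alpha&\text{if }\lambda\leq2^\kappa\text{ and }\alpha\leq0,\\
2/(1+\alpha)&\text{if }\lambda\leq2^\kappa\text{ and }\alpha>0,\\
\max\{1-\alpha,1\}&\text{if }\lambda>2^\kappa.
\end{cases}
\]
\begin{itemize}
\item[$(a)$] If $D>D_0$, then every Banach space containing $\ell_1(\lambda)$ isomorphically has a $D$-equivalent norm failing the $\alpha$-BCP$_\kappa$.
\item[$(b)$] This is false for $D<D_0$. If $\alpha<0$, it is also false for $D=D_0$.
\end{itemize}
\end{theorem}

The upper bounds rest on Propositions~\ref{prop: three} and~\ref{prop: two}, and the lower bounds on Propositions~\ref{prop: linfty} and~\ref{prop: strict}. In the first construction the witnesses are multiples of the basis vectors.

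\begin{proposition}\label{prop: three}
Let $(e_\gamma)_{\gamma\in\Gamma}\subset B_X$ satisfy the tail estimate with constant $C$, and let $a\in[0,1]$. Then $X$ has a $(1+(1+a)C)$-equivalent norm $N$ with $N(e_\gamma)\leq1$ for all $\gamma$ and with the following property. For every $x\in X$ and $\e>0$ there is a finite $F\subset\Gamma$ such that
\[
N(x+y)\geq N(x)+a|y|_1-\e\quad\text{for all }y\in Y(\Gamma\setminus F).
\]
\end{proposition}

\begin{proof}
Put $D:=1+(1+a)C$ and
\begin{equation}\label{eq: q}
q(x):=\inf_{z\in Y}\bigl(D\|x-z\|+|z|_1\bigr).
\end{equation}
This is a seminorm with $q\leq D\|\cdot\|$ and $q(e_\gamma)\leq1$. Let $W:=\{e_\gamma:\gamma\in\Gamma\}$, divided into singletons.

Fix $x\in X$ and $\eta\in(0,1)$, and let $F$ be given by the tail estimate for $x$ and $\eta$. Write
\[
D=\theta+(\theta+a)(C+\eta),\quad\text{where }\theta:=\frac{1+C-a\eta}{1+C+\eta}\in(0,1).
\]
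Let $y\in Y(\Gamma\setminus F)$ and $z\in Y$. With $z':=P_Fz$ and $z'':=Q_Fz$ we have
\begin{align*}
D\|x+y-z\|+|z|_1&\geq\theta\bigl(\|x\|-|z'|_1-|y-z''|_1\bigr)\\
&\qquad+(\theta+a)\bigl(|y-z''|_1-\eta\bigr)+|z'|_1+|z''|_1\\
&\geq\theta\|x\|-2\eta+a|y|_1.
\end{align*}
So $(x,\theta\|x\|-2\eta,g)$ is admissible, where $g$ is the constant $a$ on $\{e_\gamma:\gamma\notin F\}$. Apply Proposition~\ref{prop: minimal} to all these triples. Since $\theta\to1$ as $\eta\to0$, part $(a)$ gives $N\geq\|\cdot\|$. Part $(b)$ gives the required property.
\end{proof}

For the second construction, suppose that $\Gamma$ is partitioned into infinite sets, which we call \emph{blocks}. Put
\[
W:=\bigl\{\tfrac12(e_i-e_j):i\neq j\text{ belong to the same block}\bigr\},
\]
with one class for each block. Then $Z:=\spn W$ consists of the vectors of $Y$ whose coefficients add up to zero on every block.

\begin{proposition}\label{prop: two}
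Let $(e_\gamma)_{\gamma\in\Gamma}\subset B_X$ satisfy the tail estimate with constant $C$, and let $a\in[0,1]$. Then $X$ has a $(1+aC)$-equivalent norm $N$ with $N\leq1$ on $W$ and with the following property. For every $x\in X$ and $\e>0$ there are $f\in B_{X^*}$ and finitely many blocks such that
\[
N(x+tw)\geq N(x)+|t|\bigl(a-2|f(w)|\bigr)-\e
\]
for all $t\in\R$ and all $w\in W$ supported outside these blocks.
\end{proposition}

We have to keep $N\leq1$ on all of $W$, including the differences on which $f$ is large. The next lemma is what makes this possible.

\begin{lemma}\label{lem: block}
Let $f\in B_{X^*}$, $a\in[0,1]$ and $z\in Z$, and let $y=\sum t_kw_k$ be a combination. Then
\[
f(y-z)+a|y-z|_1+|z|_1\geq\sum|t_k|\bigl(a-2|f(w_k)|\bigr).
\]
\end{lemma}

\begin{proof}
Both sides are affine in $a$, and the case $a=0$ follows from $|f(z)|\leq|z|_1$. So let $a=1$. Both sides are additive over blocks, and the inequality is clear on a block where $y$ vanishes. By positive homogeneity and the symmetry of $W$, we may assume that $y=w=\frac12(e_i-e_j)$ and that $z$ is supported on the block $I$ containing $i$ and $j$.

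Put $f_\gamma:=f(e_\gamma)$, $c:=\frac12(f_i+f_j)$ and $d:=f(w)$. All these numbers lie in $[-1,1]$, and $f_i-c=d=c-f_j$. Define
\[
s_i:=1-|d|,\qquad s_j:=-s_i,\qquad s_\gamma:=\tfrac12(c-f_\gamma)\quad\text{for }\gamma\in I\setminus\{i,j\}.
\]
Then $|s_\gamma|\leq1$ and $|f_\gamma+s_\gamma-c|\leq1$ for all $\gamma\in I$. Regard $s$ as a functional on $Y(I)$. We have $s(w-z)\leq|w-z|_1$. Since the coefficients of $z$ add up to zero, we also have $(f+s)(z)\leq|z|_1$. Therefore
\[
f(w-z)+|w-z|_1+|z|_1\geq(f+s)(w)=d+1-|d|\geq1-2|d|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: two}]
Put $D:=1+aC$ and
\[
q(x):=\inf_{z\in Z}\bigl(D\|x-z\|+|z|_1\bigr).
\]
Then $q\leq D\|\cdot\|$, and $q\leq1$ on $W$. Fix $x\in X$ and $\eta\in(0,1)$. Let $F$ be given by the tail estimate for $x$ and $\eta$, and let $B$ be the union of the finitely many blocks meeting $F$. Write $D=\theta+a(C+\eta)$, where $\theta:=1-a\eta$. Choose $f\in X^*$ with $\|f\|\leq\theta$ and $f(x)=\theta\|x\|$.

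Let $y=\sum t_kw_k$ be a combination supported outside $B$, and let $z\in Z$. Put $z':=P_Bz$ and $z'':=Q_Bz\in Z$. By the tail estimate and Lemma~\ref{lem: block},
\begin{align*}
D\|x+y-z\|+|z|_1&\geq f(x+y-z)+a|y-z''|_1-\eta+|z'|_1+|z''|_1\\
&\geq\theta\|x\|-\eta+f(y-z'')+a|y-z''|_1+|z''|_1\\
&\geq\theta\|x\|-\eta+\sum|t_k|\bigl(a-2|f(w_k)|\bigr).
\end{align*}
So $(x,\theta\|x\|-\eta,g)$ is admissible, where $g(w):=a-2|f(w)|$ for $w\in W$ supported outside $B$. Proposition~\ref{prop: minimal}, applied to all these triples, gives the norm $N$.
\end{proof}

We now prove the lower bounds. Recall that $\kappa$ carries an independent family of $2^\kappa$ subsets (Hausdorff's theorem, see \cite{Je}). The associated $\pm1$-valued functions span an isometric copy of $\ell_1(2^\kappa)$ in $\ell_\infty(\kappa)$. The sign change in the next proof is the one in the classical proof that projections from $c$ onto $c_0$ have norm at least $2$.

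\begin{proposition}\label{prop: linfty}
Suppose that a $D$-equivalent norm $N$ on $\ell_\infty(\kappa)$ fails the $\alpha$-BCP$_\kappa$. Then $D\geq2-\alpha$ if $\alpha\leq0$, and $D\geq2/(1+\alpha)$ if $\alpha>0$.
\end{proposition}

\begin{proof}
Let $u$ be a witness for $c_0(\kappa)$, rescaled so that $\|u\|=1$. For $\xi<\kappa$ put $h:=-2u(\xi)\mathbf1_{\{\xi\}}$. Then $\|h+u\|=1$, so
\[
D\geq N(h+u)\geq2|u(\xi)|-\alpha N(u).
\]
Hence $D\geq2-\alpha N(u)$. Both assertions follow from $1\leq N(u)\leq D$.
\end{proof}

The following spaces will be used twice. Let $S\subset B_{\ell_\infty(\lambda)}$ be $1$-norming for $\ell_1(\lambda)$, let $\Lambda$ be an infinite set, and put $T:=S\times\Lambda$. Identify $y\in\ell_1(\lambda)$ with the function $(s,\xi)\mapsto s(y)$ on $T$. Each value is repeated infinitely often, so $\|h+y\|_\infty\geq\|y\|_1$ for all $h\in c_0(T)$. Thus
\[
X(S,\Lambda):=c_0(T)\oplus\ell_1(\lambda)
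\]
is a closed subspace of $\ell_\infty(T)$ containing $\ell_1(\lambda)$.

\begin{proposition}\label{prop: strict}
Let $\kappa<\lambda$ be infinite cardinals. Put $b:=2$ if $\lambda\leq2^\kappa$, and $b:=1$ otherwise. There is a Banach space $X$ containing $\ell_1(\lambda)$ isomorphically such that, for every $\alpha\in[-1,0)$, all $(b-\alpha)$-equivalent norms on $X$ have the $\alpha$-BCP$_\kappa$.
\end{proposition}

\begin{proof}
If $\lambda\leq2^\kappa$, we can choose $S$ with $|S|\leq\kappa$, and we put $X:=X(S,\omega)$ and $E:=c_0(T)$. Otherwise we put $X:=\R\oplus_\infty\ell_1(\lambda)$ and $E:=\R$. Denote the norm of either space by $\|\cdot\|_\infty$. In both cases $\dens(E)\leq\kappa$ and, by changing one coordinate,
\begin{equation}\label{eq: flip}
\sup\{\|h\|_\infty:h\in E,\ \|h+u\|_\infty\leq\|u\|_\infty\}\geq b\|u\|_\infty\quad\text{for all }u\in X.
\end{equation}
The operator $\pi\colon X\to\ell_2(\lambda)$ given by $\pi(h+y)=y$ is bounded and has kernel $E$. We equip $X$ with the norm
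\[
\|x\|:=\|x\|_\infty+\|\pi x\|_2.
\]

Let $a:=-\alpha>0$, and suppose that a $(b+a)$-equivalent norm $N$ fails the $\alpha$-BCP$_\kappa$. For $\xi<\omega_1$ choose recursively a witness $u_\xi$ for $E+\spn\{u_\eta:\eta<\xi\}$. Removing the terms one at a time, beginning with the largest index, we get
\[
N\Bigl(h+\sum t_\xi u_\xi\Bigr)\geq N(h)+a\sum|t_\xi|\quad\text{for all }h\in E.
\]
In particular $u_\xi\notin E$. So there are $\delta>0$ and infinitely many of these vectors, say $v_1,v_2,\dots$, with $\|\pi v_i\|_2\geq\delta$. As $\|v_i\|\leq1$, we have $\|v_i\|_\infty\leq1-\delta$ and $\|\pi v_i\|_2\leq1$.

By the parallelogram law, there are signs for which $u:=\frac1n\sum_{i=1}^n\pm v_i$ satisfies $\|\pi u\|_2\leq n^{-1/2}$. For $h$ as in \eqref{eq: flip},
\[
\|h\|_\infty+a\leq N(h+u)\leq(b+a)\bigl(\|u\|_\infty+n^{-1/2}\bigr).
\]
Taking the supremum over $h$ gives
\[
a\leq a\|u\|_\infty+3n^{-1/2}\leq a(1-\delta)+3n^{-1/2},
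\]
which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Part $(b)$ follows from Propositions~\ref{prop: linfty} and~\ref{prop: strict}, the case $D_0=1$ being trivial. For $(a)$, fix $C>1$ and take $(e_\gamma)_{\gamma<\lambda}$ from Lemma~\ref{lem: tail}$(a)$. In each case below we obtain a constant which tends to $D_0$ as $C\to1$.

\emph{Case 1: $\lambda\leq2^\kappa$ and $\alpha\leq0$.} Let $N$ be given by Proposition~\ref{prop: three} with $a=-\alpha$. Using $\e=1/n$ for all $n$, we see that for each $x\in X$ all but countably many $\gamma$ satisfy
\[
N(x+te_\gamma)\geq N(x)+a|t|\quad\text{for all }t\in\R.
\]
If $|A|\leq\kappa<\lambda$, then one $\gamma$ works for all $x\in A$. Since $N(e_\gamma)\leq1$, the vector $u:=e_\gamma/N(e_\gamma)$ satisfies $N(x-u)\geq N(x)+a$ for $x\in A$.

\emph{Case 2: $\lambda\leq2^\kappa$ and $\alpha>0$.} Consider the seminorm
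\[
r(x):=\sup\{\dist(x,Y(\lambda\setminus F)):F\subset\lambda\text{ finite}\}\leq\|x\|.
\]
We have $r(e_\gamma)\geq1/C$. If $F$ is as in \eqref{eq: tail} and $y\in Y(\lambda\setminus F)$, then
\[
\|x\|\leq\|x+y\|+|y|_1\leq(1+C)\|x+y\|+\e.
\]
Hence $\|x\|\leq(1+C)r(x)$. The supremum defining $r(x)$ is approached along a sequence of finite sets, and $r(x+te_\gamma)\geq r(x)$ for $\gamma$ outside their union.

Put $\beta:=\alpha/C$ and $N:=\beta\|\cdot\|+(1-\beta)r$. Then $N(e_\gamma)\geq1/C$ and
\[
\frac{1+\alpha}{1+C}\|\cdot\|\leq N\leq\|\cdot\|.
\]
For each $x$, all but countably many $\gamma$ satisfy
\[
N(x+te_\gamma)\geq N(x)-\beta|t|\geq N(x)-\alpha N(te_\gamma)\quad\text{for all }t\in\R.
\]
So $N$ fails the $\alpha$-BCP$_\kappa$, and a multiple of $N$ is $\frac{1+C}{1+\alpha}$-equivalent.

\emph{Case 3: $\lambda>2^\kappa$.} Partition $\lambda$ into $\lambda$ blocks of cardinality $\lambda$, and let $N$ be given by Proposition~\ref{prop: two} with $a=\max\{-\alpha,0\}$. Let $|A|\leq\kappa$. Applying that proposition to all $x\in A$ and all $\e=1/n$, we collect a set $\Phi$ of at most $\kappa$ functionals, and at most $\kappa$ blocks. Let $I$ be any other block. The map $i\mapsto(f(e_i))_{f\in\Phi}$ takes at most $\cc^\kappa=2^\kappa<|I|$ values. So some $w\in W$ supported on $I$ is annihilated by $\Phi$. Then $N(x+tw)\geq N(x)+a|t|$ for all $x\in A$ and $t\in\R$. As $N(w)\leq1$, we conclude as in Case~1.
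\end{proof}

\begin{corollary}\label{cor: strong limit}
Let $\lambda$ be an uncountable cardinal. The norm in Theorem~\ref{thm: AMR} can be chosen $D$-equivalent for every space containing $\ell_1(\lambda)$ if and only if either $\lambda$ is a strong limit and $D>2$, or $\lambda$ is not a strong limit and $D>3$.
\end{corollary}

\begin{proof}
Take $\alpha=-1$. The norm of Case~1 works for all infinite $\kappa<\lambda$ at once, since that argument does not use $\lambda\leq2^\kappa$. The norm of Case~3 works for all infinite $\kappa$ with $2^\kappa<\lambda$ at once. For the converse, apply Theorem~\ref{thm: main}$(b)$ with $\kappa=\omega$ if $\lambda$ is a strong limit, and with some $\kappa<\lambda\leq2^\kappa$ otherwise.
\end{proof}

\section{Optimal constants in Godefroy's theorem}\label{sec: countable}

The cardinal $\omega$ is a strong limit, and the constant for octahedral norms is indeed $2$. This time it is attained. The other half of Theorem~\ref{thm: G} has a different constant.

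\begin{theorem}\label{thm: countable}
Let $X$ be a Banach space containing $\ell_1$ isomorphically. Then
\begin{itemize}
\item[$(a)$] $X$ has a $2$-equivalent octahedral norm;
\item[$(b)$] $X$ has a $3$-equivalent norm with an $L$-orthogonal element.
\end{itemize}
Neither constant can be lowered.
\end{theorem}

The optimality of $3$ is the content of the next proposition.

\begin{proposition}\label{prop: L-orthogonal}
Let $\lambda=\omega$, $S=B_{\ell_\infty}$ and $X=X(S,\cc^+)$. If a $D$-equivalent norm $N$ on $X$ has an $L$-orthogonal element, then $D\geq3$.
\end{proposition}

\begin{proof}
Let $\delta_\tau$ denote evaluation at $\tau\in T$. For $g\in\ell_\infty$ define $\hat g\in X^*$ by $\hat g(h+y):=g(y)$. Every $\phi\in X^*$ has the form
\[
\phi=\sum_{\tau\in T}\mu(\tau)\delta_\tau+\hat g,\qquad\|\phi\|=\|\mu\|_1+\|g\|_\infty,
\]
where $\mu(\tau)=\phi(\mathbf1_{\{\tau\}})$. To see the formula for the norm, take $y\in B_{\ell_1}$ almost norming $g$, and replace its values on a large finite subset of $T$ by the signs of $\mu$.

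Let $u$ be $L$-orthogonal for $N$. Then $N^{**}(u)=1$ and
\[
\rho:=\|u\|=\max\Bigl\{\sup_{\tau\in T}|u(\delta_\tau)|,\ \sup_{s\in S}|u(\hat s)|\Bigr\}\in(0,1].
\]
We will prove that $1\leq\rho(D-2)$, which implies $D\geq3$.

Let $0<\e<\rho$, $\tau\in T$ and $\sigma=\pm1$. By almost norming $\sigma\mathbf1_{\{\tau\}}+u$, we find $\phi_\tau=\sum_{\tau'}\mu_\tau(\tau')\delta_{\tau'}+\hat g_\tau$ with
\begin{equation}\label{eq: phi}
N^*(\phi_\tau)<1,\qquad\sigma\mu_\tau(\tau)>1-\e,\qquad u(\phi_\tau)>1-\e.
\end{equation}
These conditions are open, so we may assume that $\mu_\tau$ has finite support $F_\tau$. Note that $\|\phi_\tau\|\leq D$.

Suppose first that $\sup_\tau|u(\delta_\tau)|=\rho$. Choose $\tau$ and $\sigma$ with $\sigma u(\delta_\tau)<\e-\rho$. Then
\[
1-\e<u(\phi_\tau)\leq\rho\bigl(D-|\mu_\tau(\tau)|\bigr)-(\rho-\e)|\mu_\tau(\tau)|\leq\rho D-(2\rho-\e)(1-\e),
\]
and we let $\e\to0$.

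Suppose now that $\sup_\tau|u(\delta_\tau)|<\rho$. Attach to $\tau=(s,\xi)$ the pair $(u(\delta_\tau),u(\hat s))$. Let $T_0$ be the set of points whose pair is attached to at most $\cc$ points, so that $|T_0|\leq\cc$. For $\beta\geq0$ put
\[
\psi_\beta(s,\xi):=(1+\beta)u(\delta_{(s,\xi)})-\beta u(\hat s),\qquad m(\beta):=\sup_{\tau\notin T_0}|\psi_\beta(\tau)|.
\]
The function $m$ is continuous and $m(0)<\rho$. There is $s$ with $|u(\hat s)|>\sup_\tau|u(\delta_\tau)|$, and $(s,\xi)\notin T_0$ for some $\xi$. Hence $m(\beta)\to\infty$ as $\beta\to\infty$. Fix $\beta>0$ with $m(\beta)=\rho$. It does not depend on $\e$.

By the definition of $T_0$, there are a sign $\sigma$ and $\cc^+$ points $\tau$ with $\sigma\psi_\beta(\tau)<\e-\rho$. Choose $\phi_\tau$ as in \eqref{eq: phi} for each of them. By the $\Delta$-system lemma, we may assume that any two of the sets $F_\tau$ intersect in the same finite set $R$. After discarding at most $\cc$ points, we also have $\tau\notin R$ and $(F_\tau\setminus R)\cap T_0=\emptyset$. Put
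\[
\phi'_\tau:=\phi_\tau+\sum_{(s,\xi)\in F_\tau\setminus R}\mu_\tau(s,\xi)\bigl(\hat s-\delta_{(s,\xi)}\bigr).
\]
These functionals lie in $\spn\{\delta_{\tau'}:\tau'\in R\}+\{\hat g:g\in\ell_\infty\}$, a set of cardinality $\cc$. So there are distinct $\tau_1,\tau_2,\dots$ for which $\phi'_{\tau_n}$ is one and the same functional $\phi'$.

The differences $\phi_{\tau_n}-\phi'$ vanish on $\ell_1$. On $c_0(T)$ they form a bounded, disjointly supported sequence. Thus $\phi_{\tau_n}\to\phi'$ weak$^*$, whence $N^*(\phi')\leq1$ and $u(\phi')\leq1$. For $\tau=\tau_1$ we obtain
\begin{align*}
1-(1+\beta)\e&<(1+\beta)u(\phi_\tau)-\beta u(\phi')\\
&=u(\hat g_\tau)+\sum_{\tau'\in R}\mu_\tau(\tau')u(\delta_{\tau'})+\sum_{\tau'\in F_\tau\setminus R}\mu_\tau(\tau')\psi_\beta(\tau')\\
&\leq\rho\bigl(D-|\mu_\tau(\tau)|\bigr)-(\rho-\e)|\mu_\tau(\tau)|\\
&\leq\rho D-(2\rho-\e)(1-\e).
\end{align*}
Letting $\e\to0$ completes the proof.
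\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: countable}]
Take $(e_n)$ from Lemma~\ref{lem: tail}$(b)$.

$(a)$. Partition $\omega$ into infinitely many infinite blocks, and let $N$ be given by Proposition~\ref{prop: two} with $a=C=1$. Given $x_1,\dots,x_k\in X$ and $\e>0$, we obtain functionals $f_1,\dots,f_k$ and finitely many blocks. Any other block contains $i\neq j$ with $|f_l(e_i-e_j)|\leq\e$ for all $l\leq k$, by compactness of $[-1,1]^k$. Then $w:=\frac12(e_i-e_j)$ satisfies $N(w)\leq1$ and $N(x_l+w)\geq N(x_l)+1-2\e$. By Remark~\ref{rem: witnesses}$(b)$, $N$ is octahedral.

For optimality, let $N$ be a $D$-equivalent octahedral norm on $\R\oplus_\infty\ell_1$, and let $e:=(1,0)$. For each $\e>0$ there is $u$ with $N(u)=1$ and $N(u\pm e)\geq2-\e$. Since $\|u\|\leq1$, one of the vectors $u\pm e$ lies in the original unit ball. Hence $D\geq2-\e$.

$(b)$. Let $N$ be given by Proposition~\ref{prop: three} with $a=C=1$, and let $u\in X^{**}$ be a weak$^*$ cluster point of $(e_n)$. Then $N^{**}(u)\leq1$. Given $x\in X$ and $\e\in(0,1)$, there is $m$ such that $N\geq N(x)+1-\e$ on the convex hull of $\{x+e_n:n\geq m\}$. By separation, some $\phi$ with $N^*(\phi)\leq1$ satisfies $\phi(x+e_n)\geq N(x)+1-\e$ for all $n\geq m$. Therefore $N^{**}(x+u)\geq N(x)+1-\e$, and $u$ is $L$-orthogonal. Optimality is Proposition~\ref{prop: L-orthogonal}.
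\end{proof}

\section{The optimal constant of an individual space}\label{sec: individual}

The constants above are those of the worst spaces. When $X$ has the least density allowed by Theorem~\ref{thm: G} or Theorem~\ref{thm: CLL}, Proposition~\ref{prop: minimal} also expresses the best constant for $X$ itself in terms of its original norm.

\begin{definition}
Let $\lambda$ be an infinite cardinal, $a\in(0,1]$ and $D\geq1$. We say that $X$ satisfies $L(\lambda,a,D)$ if there is a family $(e_\xi)_{\xi<\lambda}$ in $B_X$ such that, for every $x\in X$, some $\gamma<\lambda$ satisfies
\begin{equation}\label{eq: L}
D\Bigl\|x+\sum_{\xi\geq\gamma}t_\xi e_\xi\Bigr\|\geq\|x\|+a\sum_{\xi\geq\gamma}|t_\xi|
\end{equation}
for all finitely supported families $(t_\xi)$.
\end{definition}

\begin{theorem}\label{thm: individual}
Let $X$ be a Banach space.
\begin{itemize}
\item[$(a)$] Let $\kappa$ be an infinite cardinal, $\dens(X)=\kappa^+$ and $\alpha\in[-1,0)$. Then $X$ has a $D$-equivalent norm failing the $\alpha$-BCP$_\kappa$ if and only if it satisfies $L(\kappa^+,-\alpha,D)$.
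\item[$(b)$] If $X$ is separable, then its Banach--Mazur distance to the octahedral spaces is the infimum of the $D$ for which it satisfies $L(\omega,1,D)$.
\end{itemize}
\end{theorem}

\begin{proof}
We start with an observation used in both parts. Suppose that $X$ satisfies $L(\lambda,a,D)$. By \eqref{eq: L} for $x=0$, we may delete an initial segment and assume that the family is linearly independent. Let $X_\gamma$ be the set of all $x$ satisfying \eqref{eq: L} with a given $\gamma$. These sets are closed, increase with $\gamma$ and cover $X$. Define $q$ by \eqref{eq: q}. Suppose that
\begin{equation}\label{eq: closed}
x+Y(\gamma)\subset X_\gamma,
\end{equation}
where $Y(\gamma)=\spn\{e_\xi:\xi<\gamma\}$. Then, for $y\in Y(\lambda\setminus\gamma)$ and $z\in Y$,
\[
D\|x+y-z\|+|z|_1\geq\|x-P_\gamma z\|+a|y-Q_\gamma z|_1+|z|_1\geq\|x\|+a|y|_1.
\]
So $(x,\|x\|,g)$ is admissible, where $g$ is the constant $a$ on $\{e_\xi:\xi\geq\gamma\}$ and the classes are singletons. Assume that each $x$ in a dense set satisfies \eqref{eq: closed} for some $\gamma$. Then Proposition~\ref{prop: minimal} gives a $D$-equivalent norm $N$ with $N(e_\xi)\leq1$ such that, for every $x\in X$ and $\e>0$,
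\begin{equation}\label{eq: eventually}
N(x+te_\xi)\geq N(x)+a|t|-\e\quad\text{for all large $\xi$ and all }t\in\R.
\end{equation}

$(a)$. Put $a:=-\alpha$. Assume $L(\kappa^+,a,D)$ and fix $x\in X$. Each $Y(\gamma)$ has density at most $\kappa$, and $\kappa^+$ is regular. So there are $\gamma_0<\gamma_1<\dots<\kappa^+$ with $x+Y(\gamma_n)\subset X_{\gamma_{n+1}}$, and their supremum satisfies \eqref{eq: closed}. By regularity again, given $\kappa$ vectors, one $\xi$ satisfies \eqref{eq: eventually} for all of them and all $\e>0$. Thus $N$ fails the $\alpha$-BCP$_\kappa$.

Conversely, let $N$ be a $D$-equivalent norm failing the $\alpha$-BCP$_\kappa$. Write $X$ as an increasing union of closed subspaces $E_\gamma$, $\gamma<\kappa^+$, of density at most $\kappa$. Choose recursively a witness $e_\gamma$ for $E_\gamma+\spn\{e_\xi:\xi<\gamma\}$. Then $e_\gamma\in B_X$, and \eqref{eq: L} holds for $x\in E_\gamma$.

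$(b)$. Fix a dense sequence $(x_n)$ with $x_0=0$. Assume $L(\omega,1,D')$ and let $D>D'$. Using a finite net of its unit sphere, we see that every finite-dimensional subspace lies in one of the sets $X_m$ defined with the constant $D$. After passing to a subsequence of $(e_n)$, we therefore have $x_n+Y(n)\subset X_n$ for all $n$. The resulting $D$-equivalent norm is octahedral by \eqref{eq: eventually} and Remark~\ref{rem: witnesses}$(b)$.

Conversely, let $N$ be a $D$-equivalent octahedral norm and $0<\delta<1/3$. Take $\e_n\in(0,1)$ with $\prod(1-\e_n)\geq1-\delta$. Choose recursively $e_n$ with $N(e_n)=1$ and
\[
N(v+te_n)\geq(1-\e_n)(N(v)+|t|)
\]
for all $v\in\spn\{x_0,\dots,x_n,e_0,\dots,e_{n-1}\}$ and $t\in\R$. Given $x$, pick $m$ with $N(x-x_m)\leq\delta N(x)$. For $y\in\spn\{e_n:n\geq m\}$ we get
\[
N(x+y)\geq(1-\delta)\bigl(N(x_m)+|y|_1\bigr)-\delta N(x)\geq(1-3\delta)\bigl(N(x)+|y|_1\bigr).
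\]
Hence $X$ satisfies $L(\omega,1,D/(1-3\delta))$.
\end{proof}

\section{Remarks and open questions}\label{sec: questions}

By Theorem~\ref{thm: main} and Proposition~\ref{prop: linfty}, the distance from $\ell_\infty(\kappa)$ to the spaces failing the $\alpha$-BCP$_\kappa$ is exactly $2-\alpha$ for $\alpha\leq0$ and $2/(1+\alpha)$ for $\alpha>0$. For $\kappa=\omega$ and $\alpha=0$, the upper bound $2$ is already realized by the renormings of $\ell_\infty$ due to L.~Cheng, Q.~Cheng and X.~Liu \cite{CCL}.

By a theorem of G.~Godefroy and N.~Kalton \cite[Lemma~9.1]{GK}, a separable octahedral space has an $L$-orthogonal element. So for separable spaces the constant in Theorem~\ref{thm: countable}$(b)$ drops to $2$. G.~L\'opez-P\'erez and A.~Rueda Zoca \cite{LR} found nonseparable octahedral spaces without $L$-orthogonal elements. Theorem~\ref{thm: countable}$(a)$ and Proposition~\ref{prop: L-orthogonal} give an octahedral space at distance at least $3/2$ from every space which has one.

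The density assumption in Theorem~\ref{thm: individual} lets us arrange the witnesses in one well-ordered family. The witnesses of Proposition~\ref{prop: two} are not of this kind, and we have no formula for larger spaces.

\begin{ques}
Is there a version of Theorem~\ref{thm: individual} for Banach spaces of arbitrary density?
\end{ques}

Finally, outside the range of Theorems~\ref{thm: CLL} and~\ref{thm: AMR} we have found the optimal constant but have not decided whether it is attained.

\begin{ques}
Let $\kappa<\lambda\leq2^\kappa$ be infinite cardinals. For which $\alpha\in[0,1)$, if any, does Theorem~\ref{thm: main}$(a)$ hold with $D=2/(1+\alpha)$?
\end{ques}

\end{document}
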